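\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{stat}{\name}
\newcommand{\name}{}
\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}
\theoremstyle{remark}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Zb}{\overline{\Z}}
\newcommand{\ztr}{\Z^{\rm tr}}
\newcommand{\qsolv}{\Q^{\rm solv}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\house}{house}

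\begin{document}

\title[Hilbert's tenth problem in bounded house]{Hilbert's tenth problem for algebraic integers of bounded house}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether a polynomial equation has a solution in algebraic integers all of whose conjugates have absolute value at most $2$. The bound $2$ can be replaced by any house larger than $1$. Consequently it is undecidable whether an affine variety over $\Q$ has an algebraic point of Weil height at most $\log 2$. We also show that the totally real algebraic integers with all conjugates in $]0,t[$ have a decidable first order theory if and only if $t$ is at most the Julia Robinson Number $4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Zb\subset\C$ be the ring of all algebraic integers and let $\ztr$ be the subring of the totally real ones. The \emph{house} of an algebraic number is the largest absolute value of its conjugates. For a real number $t$, set
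\begin{align*}
D_t&=\{\alpha\in\Zb\mid\house(\alpha)\le t\},\\
R_t&=\{\alpha\in\ztr\mid\text{all conjugates of $\alpha$ lie in }]0,t[\,\}.
\end{align*}
By Kronecker's theorems \cite{Kronecker}, $D_t$ becomes infinite at $t=1$ and $R_t$ becomes infinite at $t=4$. The first threshold is the \emph{Northcott Number} of $\Zb$ for the house, and the second is the \emph{Julia Robinson Number} of $\ztr$.

Let $Y$ be a set of algebraic numbers. \emph{Hilbert's tenth problem over $Y$} asks for an algorithm which decides whether a polynomial with integer coefficients has a zero with all coordinates in $Y$. The \emph{first order theory of $Y$} is the set of true sentences built from polynomial equations with integer coefficients, all variables ranging over $Y$.

J.~Robinson \cite{JRobinson} used the finite sets $R_t$, for $t<4$, to define $\N$ in $\ztr$, and thus proved that this ring is undecidable. Her method led to the study of the same thresholds in other rings. Vidaux and Videla \cite{VV} asked which Julia Robinson Numbers occur. Gillibert and Ranieri \cite{GR} gave the first rings of integers with a Julia Robinson Number other than $4$ and $+\infty$, and Okazaki \cite{Okazaki} has recently obtained every value in $[4,+\infty]$. See also Pazuki, Technau and Widmer \cite{PTW} for Northcott Numbers, and Mazur, Rubin and Shlapentokh \cite{MRS} for abelian fields. In this line of work the bounded sets are a tool. Undecidability comes from the rational integers, which are unbounded.

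There are good reasons to expect the bounded sets themselves to be simple. In a fixed number field a bound on the house leaves finitely many elements, so there is nothing to decide. Over all of $\Zb$, Hilbert's tenth problem has a positive answer, by the local-global principle of Rumely \cite{Rumely} (which extends work of Cantor and Roquette \cite{CR}), and van den Dries \cite{Dries} proved that the whole first order theory of $\Zb$ is decidable. The local-global principle tolerates further conditions at finitely many places, provided that at least one place is left free (see Moret-Bailly \cite{MB}). Finally, the sets $D_1$ and $R_4$ are described by roots of unity, and their theories are decidable by the results of Mann \cite{Mann} and Zilber \cite{Zilber}. This leaves the following problem.
\bigskip

\noindent{\bf Question}: Do the sets $D_t$ and $R_t$ remain decidable beyond their thresholds?
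\bigskip

We show that they do not. For the sets $D_t$ the failure already occurs for single equations.

\begin{all}{Theorem \ref{T:main}}
Let $t>1$ be the house of an algebraic integer. Then the following statements hold.
\begin{enumerate}
\item Hilbert's tenth problem over $D_t$ is undecidable, even for equations in a fixed number of unknowns depending only on $t$.
\item If $t$ lies in the maximal solvable extension $\qsolv$ of $\Q$, the same is true over $D_t\cap K$, for every field $K$ with $\qsolv\subseteq K\subseteq\Qb$.
\end{enumerate}
\end{all}

One may take $t=2$, or $t=2^{1/n}$ with $n$ as large as one likes. In particular Rumely's algorithm has no extension to problems with a condition at every place. The theorem also has a consequence for the Weil height $h$.

\begin{all}{Corollary \ref{C:height}}
Let $h_0>0$ be the height of a point of some projective space over $\Qb$, for instance $h_0=\log2$. No algorithm decides whether an affine variety $V\subseteq\mathbb{A}^n$, given by equations over $\Z$, has a point $P\in V(\Qb)$ with $h(P)\le h_0$.
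\end{all}

For first order theories we determine the exact boundary, with no restriction on the real number $t$.

\begin{all}{Theorem \ref{T:threshold}}
Let $t\ge1$ be a real number. Then the following statements hold.
\begin{enumerate}
\item The first order theory of $D_t$ is decidable if and only if $t=1$.
\item The first order theory of $R_t$ is decidable if and only if $t\le4$.
\end{enumerate}
\end{all}

We do not settle Hilbert's tenth problem over $R_t$ for $t>4$, nor over $D_t$ when $t>1$ is not a house.

The closest earlier result that we know is due to Garcia-Fritz, Pasten and Vidaux \cite{GPV}. They prove undecidability for equations over $\Q$ together with comparisons between the heights of the unknowns. There the field is fixed and the heights are unbounded, whereas here the height is bounded by a constant and only the degree is free. In the opposite direction, Burgos Gil, Menares, Qu and Sombra \cite{BMQS} prove that the essential minimum of certain height functions is a computable real number. Corollary~\ref{C:height} is not about approximation. On our varieties the inequality $h\ge h_0$ always holds, and what cannot be decided is whether equality occurs.

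To prove Theorem~\ref{T:main} we must store arbitrarily large integers in numbers of bounded size. To a root of unity $\zeta$ of order $n$ we attach the integer $M(\zeta)$ obtained by dividing $n$ by its radical. If a power series without constant term converges fast, its mean over the conjugates of $\zeta$ is governed by the coefficient of index $M(\zeta)$. In Section~\ref{S:analysis} we build twelve algebraic functions whose logarithms have means close to $\pm\tau(\zeta)M(\zeta)^j$, for $0\le j\le5$, with a common factor $\tau(\zeta)\ne0$. The powers of $M(\zeta)$ come from a square root singularity. In Section~\ref{S:arithmetic} we express every Diophantine equation by linear inequalities between these means. The product formula and Dirichlet's unit theorem turn such inequalities into bounds on houses, and this is done in Section~\ref{S:main}. Section~\ref{S:threshold} contains the proof of Theorem~\ref{T:threshold}, which is independent of the rest.

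\section{Notations}

We write $\cO_F$ for the ring of integers of a number field $F$, and $T(\beta)$ for the arithmetic mean of the conjugates of an algebraic number $\beta$. The functions of M\"obius and Euler are $\mu$ and $\varphi$. The absolute logarithmic Weil height on $\mathbb{P}^n(\Qb)$ is $h$, and the height of an affine point $(x_1,\dots,x_n)$ is $h(1:x_1:\dots:x_n)$. A \emph{Perron number} is a real algebraic integer $\theta>1$ whose other conjugates have absolute value smaller than $\theta$.

Let $\zeta$ be a root of unity of order $n$, and let $r$ be the product of the primes dividing $n$. We set
\[
M(\zeta)=\frac nr\qquad\text{and}\qquad\kappa(\zeta)=\frac{\mu(r)}{\varphi(r)}.
\]
Thus $M(\zeta)$ is a positive integer and $\kappa(\zeta)\ne0$.

\section{Some preliminaries}

The facts in this section are classical or elementary. For Perron numbers see Lind \cite{Lind}.

\begin{lemma}\label{L:perron}
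If $t>1$ is the house of an algebraic integer, then some power $t^e$, with $e\ge1$ an integer, is a Perron number.
\end{lemma}

\begin{proof}
Let $\beta\in\Zb$ satisfy $\abs\beta=\house(\beta)=t$. Then $\gamma=t^2=\beta\overline\beta$ is an algebraic integer of house $\gamma$. Let $\gamma_1,\dots,\gamma_s$ be its conjugates of absolute value $\gamma$. Their product is real, so it equals $\pm\gamma^s$. Let $\sigma$ be an automorphism of $\Qb$ with $\abs{\sigma\gamma}=\gamma$. Then $\prod_i\abs{\sigma\gamma_i}=\gamma^s$, so $\sigma$ permutes the $\gamma_i$ and fixes $\gamma^s$. Every other automorphism satisfies $\abs{\sigma\gamma^s}<\gamma^s$. Hence $\gamma^s$ is a Perron number.
\end{proof}

\begin{lemma}\label{L:heightvalues}
For every $P\in\mathbb{P}^n(\Qb)$, the number $\exp h(P)$ is the house of an algebraic integer.
\end{lemma}

\begin{proof}
Every ideal becomes principal in a finite extension. So there is a Galois number field $F$, say of degree $d$, in which $P$ has integral coordinates $x_0,\dots,x_n$ generating the unit ideal. Then $\exp(d\,h(P))=\prod_\sigma\max_i\abs{\sigma x_i}$. This is the largest absolute value of an element of the Galois stable set of all products $\prod_\sigma\sigma x_{i(\sigma)}$. Hence it is the house of one of these products, and we take a $d$th root.
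\end{proof}

The next lemma expresses an inequality for a mean over the conjugates by bounds on houses.

\begin{lemma}\label{L:units}
Let $\Gamma$ be a finite set of elements of a number field $F$, not all zero, and let $C>0$. For an embedding $\sigma$ of $F$, or of a larger number field, set $m_\sigma=\max_{\gamma\in\Gamma}\abs{\sigma\gamma}$. Let $H$ be the geometric mean of the $m_\sigma$.
\begin{enumerate}
\item If there is $u\in\Zb\setminus\{0\}$ with $\house(u\gamma)\le C$ for all $\gamma\in\Gamma$, then $H\le C$.
\item If $H<C$, there is a root $u$ of a unit of $\cO_F$ such that $H/2\le\abs{\sigma u}\,m_\sigma\le C$ for all embeddings $\sigma$ of $F(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $H$ does not change when $F$ is enlarged. For (1), multiply the inequalities $\abs{\sigma u}m_\sigma\le C$ over all embeddings of $F(u)$, and use $\prod_\sigma\abs{\sigma u}\ge1$.

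For (2), set $v_\sigma=\log(H/m_\sigma)$. Then $\sum_\sigma v_\sigma=0$ and $v_{\overline\sigma}=v_\sigma$. By Dirichlet's unit theorem, the vectors $(\frac1e\log\abs{\sigma\varepsilon})_\sigma$, with $\varepsilon\in\cO_F^\times$ and $e\ge1$, are dense in the space of the vectors with these two properties. Choose $\varepsilon$ and $e$ such that every coordinate is within $\min(\log2,\log(C/H))$ of $v_\sigma$, and let $u$ be an $e$th root of $\varepsilon$.
\end{proof}

\begin{lemma}\label{L:trace}
Let $\zeta$ be a root of unity and set $M=M(\zeta)$. Then $T(\zeta^k)=0$ if $M\nmid k$. Moreover $T(\zeta^M)=\kappa(\zeta)$, and $\abs{T(\zeta^{jM})}\le j\abs{\kappa(\zeta)}$ for all $j\ge1$.
\end{lemma}

\begin{proof}
A root of unity $\xi$ of order $m$ satisfies $T(\xi)=\mu(m)/\varphi(m)$. Let $Mr$ be the order of $\zeta$. The order of $\zeta^k$ is square-free if and only if $M$ divides $k$. The order of $\zeta^{jM}$ is $r/g$, where $g=\gcd(j,r)$, and $1/\varphi(r/g)=\varphi(g)/\varphi(r)\le j/\varphi(r)$.
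\end{proof}

\begin{lemma}\label{L:density}
Let $M_0,\dots,M_k$ be positive integers, let $\rho_0,\dots,\rho_k$ be non-zero real numbers, and let $\varepsilon>0$. There are $\lambda>0$ and roots of unity $\zeta_0,\dots,\zeta_k$ such that $M(\zeta_i)=M_i$ and $\abs{\lambda\kappa(\zeta_i)-\rho_i}<\varepsilon$ for all $i$.
\end{lemma}

\begin{proof}
Let $r_i$ be a square-free positive integer, divisible by all the primes dividing $M_i$, with $\mu(r_i)\rho_i<0$. Let $p_i$ be the least prime larger than $\lambda/(\abs{\rho_i}\varphi(r_i))$, and let $\zeta_i$ have order $M_ir_ip_i$. For $\lambda$ large, $p_i$ does not divide $r_i$. Hence $M(\zeta_i)=M_i$ and $\kappa(\zeta_i)=-\mu(r_i)/(\varphi(r_i)(p_i-1))$. By the prime number theorem, $\lambda\kappa(\zeta_i)$ tends to $\rho_i$ as $\lambda\to\infty$.
\end{proof}

\section{Some analysis}\label{S:analysis}

In this section we construct the algebraic functions which read the integer $M(\zeta)$. Let $w=w(x)$ be the branch of $\sqrt{1-x}$ on the disc $\abs x<1$ with $w(0)=1$. For an odd integer $s\ge1$, all Taylor coefficients of $w^s$ are non-zero, and the coefficient of $x^k$ is asymptotic to a non-zero constant times $k^{-s/2-1}$. Write $w^{11}=\sum_{k\ge0}b_kx^k$. Then there is $b>0$ such that
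\begin{equation}\label{E:bk}
\abs{b_k}\ge b\,(1+k)^{-7}\quad\text{for all $k\ge0$}.
\end{equation}

\begin{lemma}\label{L:odd}
Let $p$ be a polynomial over $\Q$ of degree at most $5$. There is an odd polynomial $F_p\in\Q[W]$ such that $F_p(w)=\sum_{k\ge0}p(k)b_kx^k$. In particular $F_p(1)=p(0)$.
\end{lemma}

\begin{proof}
We have $w^{s-2}=w^s-\frac2s\,x\,\frac{d}{dx}w^s$. So passing from $w^s$ to $w^{s-2}$ multiplies the coefficient of $x^k$ by $1-2k/s$. Hence, for $0\le j\le5$, the coefficient of $x^k$ in $w^{11-2j}$ is $b_k$ times a polynomial in $k$ of degree exactly $j$. These six polynomials span the polynomials of degree at most $5$.
\end{proof}

\begin{notation}
Let $\cA$ be the Banach algebra of the real power series $g=\sum g_kx^k$ for which $\norm g=\sum\abs{g_k}(1+k)^7$ is finite.
\end{notation}

We have $w^{15},w^{16}\in\cA$ and $\norm{w^2}=129<12^2$. Hence $\norm{w^{15+i}}=O(129^{i/2})$ for $i\ge0$. By Cauchy's inequalities there is a constant $C_0$ such that, for every entire function $\Psi$ with real Taylor coefficients, $w^{15}\Psi(w)$ lies in $\cA$ and
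\begin{equation}\label{E:cauchy}
\norm{w^{15}\Psi(w)}\le C_0\max_{\abs W\le12}\abs{\Psi(W)}.
\end{equation}

\begin{lemma}\label{L:exp}
Let $\Lambda$ be a dense subring of $\R$ containing $\Z$, and let $\eta>0$. Let $f\in14!\,\Z[W]$ satisfy $f(1)=0$ and $f(-1)<0$. There are $G\in\Lambda[W]$ and $g\in\cA$ such that
\[
G(1)=1,\qquad\abs{G(-1)}<1,\qquad G(w)=\exp(f(w)+g),\qquad g(0)=0,\qquad\norm g<\eta.
\]
\end{lemma}

\begin{proof}
Set $J=\sum_{i=0}^{14}(f-f(0))^i/i!$, which lies in $\Z[W]$, and set $\lambda=\exp f(0)$. Since $W$ divides $f-f(0)$, we can write
\[
\exp f=\lambda(J+W^{15}\Psi),
\]
where $\Psi$ is entire with real Taylor coefficients. Choose $\lambda_n\in\Lambda$ tending to $\lambda$, and $Q_n\in\Lambda[W]$ tending to $\lambda\Psi$ uniformly on $\abs W\le12$. The numbers $1-\lambda_nJ(1)-Q_n(1)$ lie in $\Lambda$ and tend to $1-\exp f(1)=0$. After adding them to the $Q_n$, we may assume that $G_n=\lambda_nJ+W^{15}Q_n$ satisfies $G_n(1)=1$. Moreover $G_n(-1)$ tends to $\exp f(-1)\in\,]0,1[$, and
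\[
G_n\exp(-f)=\frac{\lambda_n}{\lambda}+W^{15}(Q_n-\lambda_n\Psi)\exp(-f).
\]
By \eqref{E:cauchy}, the series $G_n(w)\exp(-f(w))$ tend to $1$ in $\cA$. They have constant term $1$. For $n$ large their logarithms lie in $\cA$, vanish at $0$, and tend to $0$. We take $G=G_n$ with $n$ large.
\end{proof}

We denote by $\cP$ the set of the twelve polynomials $\pm M^j$, for $0\le j\le5$, in a variable $M$.

\begin{theorem}\label{T:functions}
Let $\theta$ be a Perron number of degree $d$. There are a positive integral power $c$ of $\theta$, non-zero real numbers $\nu_1,\nu_2,\dots$, and polynomials $\Phi_p\in\Z[X,z]$ for $p\in\cP$, monic of degree $2d$ in $X$, with the following properties. Denote by $m_p(z)$ the largest absolute value of a root of $\Phi_p(X,z)$. For a root of unity $\zeta$, denote by $E_p(\zeta)$ the mean of $\log(m_p(\zeta')/c)$ over the conjugates $\zeta'$ of $\zeta$, and set $\tau(\zeta)=\nu_{M(\zeta)}\kappa(\zeta)$. Then:
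\begin{enumerate}
\item $c/2\le m_p(z)\le2c$ whenever $\abs z=1$.
\item $\abs{E_p(\zeta)-\tau(\zeta)\,p(M(\zeta))}\le\abs{\tau(\zeta)}/100$ for every root of unity $\zeta$.
\item Every root of $\Phi_p(X,\zeta)$ has degree at most $2$ over a field generated by $\zeta$ and a conjugate of $\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\eta=b/400$, with $b$ as in \eqref{E:bk}. Let $S\in\Q[x]$ be a Taylor polynomial of $w^{15}$ with $2\norm{w^{15}-S}<\eta$. Note that $S(0)=1$. For $p\in\cP$, set
\[
f_p(W)=F_p(W)-p(0)+2\bigl(W^{15}-S(1-W^2)\bigr)\in\Q[W].
\]
Then $f_p(1)=0$ and $f_p(-1)=-2p(0)-4<0$. Let $N\ge1$ be an integer such that $Nf_p\in14!\,\Z[W]$ for all $p\in\cP$. The ring $\Lambda=\Z[\theta,\theta^{-1}]$ is dense in $\R$. Applying Lemma~\ref{L:exp} to $Nf_p$, we get $G_p\in\Lambda[W]$ such that $G_p(1)=1$, $\abs{G_p(-1)}<1$, and
\[
G_p(w)=\exp\Bigl(N\sum_{k\ge1}a_{p,k}x^k\Bigr),
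\]
where the real numbers $a_{p,k}$ satisfy
\begin{equation}\label{E:apk}
\abs{a_{p,k}-p(k)b_k}\le2\eta(1+k)^{-7}\le\frac{\abs{b_k}}{200}.
\end{equation}
As $b_k=O(k^{-13/2})$, the $a_{p,k}$ are bounded.

Let $q$ be a large power of $\theta$. For $\abs z=1$, the number $w(z/q)$ is then uniformly close to $1$. So we may assume that, for all $p\in\cP$ and $\abs z=1$,
\begin{equation}\label{E:dominant}
\tfrac12\le\abs{G_p(w(z/q))}\le2\quad\text{and}\quad\abs{G_p(-w(z/q))}<\abs{G_p(w(z/q))}.
\end{equation}
We may also assume that, for all $p\in\cP$ and all integers $M\ge1$,
\begin{equation}\label{E:tail}
\sum_{j\ge2}j\,\abs{a_{p,jM}}\,q^{-(j-1)M}\le\frac{\abs{b_M}}{200}.
\end{equation}
Indeed, for $q\ge2$ the left hand side is at most $C_1q^{-M}$, with $C_1$ independent of $q$ and $M$, and we can use \eqref{E:bk}.

Now fix $q$ and let $c$ be a large power of $\theta$. The expression $(X-cG_p(W))(X-cG_p(-W))$ is even in $W$. Substituting $W^2=1-z/q$, we get a polynomial $\Phi_p^0\in\Lambda[X,z]$, monic of degree $2$ in $X$. For $c$ large its coefficients lie in $\Z[\theta]$. Set
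\[
\Phi_p=\prod_{\sigma\colon\Q(\theta)\to\C}\sigma\Phi_p^0\in\Z[X,z].
\]
Then (3) holds. If $\sigma$ is not the identity, the roots of $\sigma\Phi_p^0$ are $\sigma c$ times numbers which do not depend on $c$ and are bounded for $\abs z=1$. As $\theta$ is a Perron number, these roots have absolute value less than $c/2$ when $c$ is large. With \eqref{E:dominant} we obtain
\[
m_p(z)=c\,\abs{G_p(w(z/q))}\quad\text{for $\abs z=1$},
\]
and (1) follows.

Let $\zeta$ be a root of unity and set $M=M(\zeta)$. By Lemma~\ref{L:trace},
\[
E_p(\zeta)=N\sum_{k\ge1}a_{p,k}q^{-k}T(\zeta^k)
=N\kappa(\zeta)q^{-M}\Bigl(a_{p,M}+\sum_{j\ge2}\frac{T(\zeta^{jM})}{\kappa(\zeta)}\,a_{p,jM}\,q^{-(j-1)M}\Bigr).
\]
By the same lemma, \eqref{E:apk} and \eqref{E:tail}, the expression in parentheses differs from $p(M)b_M$ by at most $\abs{b_M}/100$. So (2) holds with $\nu_M=Nb_Mq^{-M}$.
\end{proof}

\section{Arithmetic in the roots of unity}\label{S:arithmetic}

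In this section we fix a Perron number $\theta$ and the objects given by Theorem~\ref{T:functions}.

\begin{notation}\label{N:forms}
A \emph{form} in the variables $M_0,\dots,M_k,\tau_0,\dots,\tau_k$ is a non-zero expression $L=\sum_{i=0}^k\tau_iP_i(M_i)$, where the $P_i$ are polynomials over $\Z$ of degree at most $5$. We denote by $\abs P_1$ the sum of the absolute values of the coefficients of a polynomial $P$. We write
\[
P_i=\sum_{p\in\cP}e_{i,p}\,p,\quad\text{with integers $e_{i,p}\ge0$ and }\sum_pe_{i,p}=\abs{P_i}_1,
\]
and we call the $e_{i,p}$ the \emph{multiplicities} of $L$. For a tuple $\boldsymbol\zeta=(\zeta_0,\dots,\zeta_k)$ of roots of unity, we denote by $L(\boldsymbol\zeta)$ the value of $L$ at $M_i=M(\zeta_i)$, $\tau_i=\tau(\zeta_i)$, and we set
\[
L^*(\boldsymbol\zeta)=\sum_{i,p}e_{i,p}E_p(\zeta_i).
\]
\end{notation}

By Theorem~\ref{T:functions}(2),
\begin{equation}\label{E:error}
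\abs{L^*(\boldsymbol\zeta)-L(\boldsymbol\zeta)}\le\frac1{100}\sum_{i=0}^k\abs{P_i}_1\,\abs{\tau(\zeta_i)}.
\end{equation}

We first put Diophantine equations in a shape suited to forms.

\begin{lemma}\label{L:separate}
From a finite system $\Sigma$ of polynomial equations over $\Z$ one can compute a system
\begin{equation}\label{E:separate}
\sum_{i=0}^kQ_{\ell,i}(M_i)=0\qquad(1\le\ell\le m),
\end{equation}
where the $Q_{\ell,i}$ are polynomials over $\Z$ of degree at most $2$, with the following properties.
\begin{enumerate}
\item If \eqref{E:separate} has an integer solution, so has $\Sigma$.
\item If $\Sigma$ has an integer solution, there are integers $x_1,\dots,x_k$ such that $(M_0,M_0+x_1,\dots,M_0+x_k)$ solves \eqref{E:separate} for every integer $M_0$.
\item The numbers $k$ and $m$ do not depend on the constant terms of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We introduce new unknowns for sums and products and use $2xy=(x+y)^2-x^2-y^2$. In this way we replace $\Sigma$ by equations $\sum_{i=1}^n(\alpha_ix_i+\beta_ix_i^2)=\gamma$ with integer coefficients. Set $k=2n$. We take the equations $M_i+M_{n+i}=2M_0$, for $1\le i\le n$. Under these equations, the numbers $x_i=M_i-M_0$ satisfy
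\[
2x_i^2=M_i^2+M_{n+i}^2-2M_0^2.
\]
We multiply the previous equations by $2$ and substitute these expressions for $x_i$ and $2x_i^2$. Then (1) and (3) hold, and (2) holds with $x_{n+i}=-x_i$.
\end{proof}

\begin{theorem}\label{T:forms}
From a finite system $\Sigma$ of polynomial equations over $\Z$ one can compute a finite list $\cL$ of forms with the following properties.
\begin{enumerate}
\item If some tuple $\boldsymbol\zeta$ of roots of unity satisfies $L^*(\boldsymbol\zeta)\le0$ for all $L\in\cL$, then $\Sigma$ has an integer solution.
\item If $\Sigma$ has an integer solution, then some tuple $\boldsymbol\zeta$ of roots of unity satisfies $L^*(\boldsymbol\zeta)<0$ for all $L\in\cL$.
\item The number of variables and the length of $\cL$ do not depend on the constant terms of $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the system \eqref{E:separate}. Let $B\ge1$ be an integer with $\sum_i\abs{Q_{\ell,i}}_1\le B$ for all $\ell$. Write $y_i=\tau_iM_i^3$. The list $\cL$ consists of the following forms:
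\begin{itemize}
\item[(a)] $\tau_i-2\tau_j$, for $0\le i,j\le k$;
\item[(b)] $\pm(y_i-y_0)-\tau_0$, for $1\le i\le k$;
\item[(c)] $\tau_0(1000B-M_0)$;
\item[(d)] $\pm2\sum_iy_iQ_{\ell,i}(M_i)-y_0$, for $1\le\ell\le m$.
\end{itemize}
Then (3) is clear.

Assume that $L^*(\boldsymbol\zeta)\le0$ for all $L\in\cL$. Give $M_i$ and $\tau_i$ their values at $\boldsymbol\zeta$, and set $\tau^*=\max_i\abs{\tau_i}>0$. We apply \eqref{E:error} to each of the forms.

The forms (a) give $\tau_i\le2\tau_j+\frac3{100}\tau^*$ for all $i,j$. Taking $i=j$, we see that $\tau_i\ge-\frac3{100}\tau^*$. So $\tau^*=\tau_i$ for some $i$, and it follows that
\[
\tau^*/3\le\tau_j\le\tau^*\quad\text{for all $j$}.
\]
The forms (b) give $\abs{y_i-y_0}\le2\tau^*$. Hence $M_i^3/3\le M_0^3+2$, and so $M_i\le3M_0$. The form (c) gives $1000B-M_0\le(1000B+1)/100$, and so $M_0\ge500B$. The forms (d) give
\[
\Bigl|\sum_iy_iQ_{\ell,i}(M_i)\Bigr|\le\frac{y_0}2+B\tau^*.
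\]
Since $\sum_i\abs{Q_{\ell,i}(M_i)}\le9BM_0^2$, we obtain
\[
y_0\Bigl|\sum_iQ_{\ell,i}(M_i)\Bigr|\le\frac{y_0}2+B\tau^*+18B\tau^*M_0^2.
\]
We divide by $y_0\ge\tau^*M_0^3/3$ and get
\[
\Bigl|\sum_iQ_{\ell,i}(M_i)\Bigr|\le\frac12+\frac{57B}{M_0}<1.
\]
The left hand side is an integer, so it vanishes. By Lemma~\ref{L:separate}, this proves (1).

Now assume that $\Sigma$ has an integer solution. Take $M_i=M_0+x_i$ as in Lemma~\ref{L:separate}(2), and take $\tau_i=(M_0/M_i)^3$. Then $y_i=M_0^3$ for all $i$. As $M_0\to\infty$, all the $\tau_i$ tend to $1$, the forms (a) and (b) tend to $-1$, and the forms (c) and (d) tend to $-\infty$. For the forms (a) and (b) we have $\sum_i\abs{P_i}_1\le3$. Hence we can fix $M_0$ so that all the $M_i$ are positive and every form in $\cL$ satisfies
\begin{equation}\label{E:cone}
\sum_i\tau_iP_i(M_i)+\frac1{100}\sum_i\abs{P_i}_1\abs{\tau_i}<0.
\end{equation}
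For these $M_i$, the inequalities \eqref{E:cone} define an open set of vectors $(\tau_i)$, stable under multiplication by positive numbers. Lemma~\ref{L:density}, applied with $\rho_i=\tau_i/\nu_{M_i}$, gives roots of unity $\zeta_i$ such that $M(\zeta_i)=M_i$ and the vector $(\tau(\zeta_i))$ lies in this set. Then (2) follows from \eqref{E:error}.
\end{proof}

\section{Hilbert's tenth problem in bounded house}\label{S:main}

Let $t>1$. A \emph{$t$-bounded system} is a finite system of polynomial equations over $\Z$ in which every unknown $y$ comes with an integer $e(y)\ge1$. A solution is required to consist of algebraic integers with $\house(y)\le t^{e(y)}$.

\begin{lemma}\label{L:single}
From a $t$-bounded system one can compute one polynomial equation over $\Z$, in the same number of unknowns, which has a solution in $D_t$ if and only if the system has a solution. If the system has a solution in $\qsolv$, the equation has a solution in $D_t\cap\qsolv$.
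\end{lemma}

\begin{proof}
We have $D_{t^e}=\{x^e\mid x\in D_t\}$, and $\qsolv$ is closed under extraction of roots. So we replace every unknown $y$ by $y^{e(y)}$ and obtain a system over $D_t$. Let $f_1=0$ and $f_2=0$ be two of its equations. Using an integer larger than $t$, we compute an integer $N$ larger than the house of every value of $f_1$ on $D_t$. If $f_1+Nf_2$ vanishes at a point with coordinates in $D_t$, then the value of $f_2$ at this point is an algebraic integer of house less than $1$. Hence $f_2$ and $f_1$ both vanish there. We conclude by induction on the number of equations.
\end{proof}

\begin{theorem}\label{T:main}
Let $t>1$ be the house of an algebraic integer. Then the following statements hold.
\begin{enumerate}
\item Hilbert's tenth problem over $D_t$ is undecidable, even for equations in a fixed number of unknowns depending only on $t$.
\item If $t\in\qsolv$, the same is true over $D_t\cap K$, for every field $K$ with $\qsolv\subseteq K\subseteq\Qb$.
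\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{L:perron}, some power $\theta$ of $t$ is a Perron number. Let $f$ be its minimal polynomial and $d$ its degree. We fix $c$ and the twelve polynomials $\Phi_p$ of Theorem~\ref{T:functions}. These are finitely many data, depending only on $t$, and $c$ is a power of $t$.

Let $\Sigma$ be a finite system of polynomial equations over $\Z$, and let $\cL$ be the list given by Theorem~\ref{T:forms}. We construct a $t$-bounded system $\Sigma'$ as follows. An identity between polynomials in $X$ stands for the equations between their coefficients.
\begin{itemize}
\item[(i)] For $0\le i\le k$ we take unknowns $z_i,z_i',x_{i,1},\dots,x_{i,d}$, of house at most $\theta$, with
\[
z_iz_i'=1\qquad\text{and}\qquad\prod_{a=1}^d(X-x_{i,a})=z_i^d\,f(X/z_i).
\]
\item[(ii)] For $0\le i\le k$ and $p\in\cP$ we take unknowns $\gamma_{i,p,1},\dots,\gamma_{i,p,2d}$ with
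\[
\prod_{a=1}^{2d}(X-\gamma_{i,p,a})=\Phi_p(X,z_i).
\]
Their houses are bounded by a power of $t$ which is at least $2c$.
\item[(iii)] Let $L\in\cL$ have multiplicities $e_{i,p}$, and set $s=\sum e_{i,p}\ge1$. We take unknowns $u_L,u_L'$ with $u_Lu_L'=1$. Their houses are bounded by a power of $t$ which is at least $2\cdot4^s$. For every map $a\colon\{0,\dots,k\}\times\cP\to\{1,\dots,2d\}$ we take an unknown $y_{L,a}$, of house at most $c^s$, with
\[
y_{L,a}=u_L\prod_{i,p}\gamma_{i,p,a(i,p)}^{\,e_{i,p}}.
\]
\end{itemize}
The system $\Sigma'$ is computable from $\Sigma$.

In (i), the $x_{i,a}$ are the products of $z_i$ with the conjugates of $\theta$. Every automorphism $\sigma$ of $\Qb$ sends some conjugate of $\theta$ to $\theta$, so the bounds force $\abs{\sigma z_i}\le1$. As $z_i\ne0$, Kronecker's theorem shows that $z_i$ is a root of unity. Conversely, every tuple $\boldsymbol\zeta$ of roots of unity gives a solution of (i) with $z_i=\zeta_i$. By Theorem~\ref{T:functions}(1), it extends to a solution of (ii).

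Consider a solution of (i) and (ii) with $z_i=\zeta_i$, and let $L\in\cL$. Let $\Gamma$ be the set of the products $\prod_{i,p}\gamma_{i,p,a(i,p)}^{\,e_{i,p}}$ in (iii). With the notation of Lemma~\ref{L:units} we have
\[
m_\sigma=\prod_{i,p}m_p(\sigma\zeta_i)^{e_{i,p}}\in\bigl[(c/2)^s,(2c)^s\bigr],
\qquad\log H=s\log c+L^*(\boldsymbol\zeta).
\]

If $\Sigma'$ has a solution, Lemma~\ref{L:units}(1) with $C=c^s$ gives $L^*(\boldsymbol\zeta)\le0$ for all $L\in\cL$. Hence $\Sigma$ has an integer solution, by Theorem~\ref{T:forms}(1).

Assume that $\Sigma$ has an integer solution. By Theorem~\ref{T:forms}(2) we can choose $\boldsymbol\zeta$ such that $H<c^s$ for every $L\in\cL$. Let $F$ be the field generated by the corresponding $\gamma_{i,p,a}$. Lemma~\ref{L:units}(2) gives a unit $u_L$ such that all the $y_{L,a}$ have house at most $c^s$, and such that
\[
\abs{\sigma u_L}\le c^s/m_\sigma\le2^s\qquad\text{and}\qquad\abs{\sigma u_L}^{-1}\le2m_\sigma/H\le2\cdot4^s
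\]
for all $\sigma$. So $\Sigma'$ has a solution. If $t\in\qsolv$, this solution lies in $\qsolv$, by Theorem~\ref{T:functions}(3) and because $u_L$ is a root of an element of $F$.

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Matiyasevich}, there is a polynomial $g(y,x_1,\dots,x_n)$ over $\Z$ such that no algorithm decides, given an integer $y_0$, whether the system $g=0$, $y=y_0$ has an integer solution. These systems differ only in a constant term. So, by Theorem~\ref{T:forms}(3), the associated systems $\Sigma'$ all have the same number of unknowns. Both statements now follow from Lemma~\ref{L:single}.
\end{proof}

\begin{corollary}\label{C:height}
Let $h_0>0$ be the height of a point of some projective space over $\Qb$. No algorithm decides whether an affine variety $V\subseteq\mathbb{A}^n$, given by equations over $\Z$, has a point $P\in V(\Qb)$ with $h(P)\le h_0$. This remains true for a fixed $n$ depending on $h_0$, and for varieties all of whose points have height at least $h_0$.
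\end{corollary}

\begin{proof}
By Lemma~\ref{L:heightvalues}, $t=\exp h_0$ is the house of an algebraic integer. Let $f$ be the minimal polynomial of this integer and $d$ its degree. To an equation $g(x_1,\dots,x_m)=0$ we attach the variety $V$, not necessarily irreducible, defined by
\[
g(x_1,\dots,x_m)=0\qquad\text{and}\qquad\prod_{a=1}^d(X-y_a)=f(X).
\]
The height of a point of $V$ is a weighted sum, over the places $v$ of a field of definition, of the numbers $\log\max(1,\max_a\abs{y_a}_v,\max_i\abs{x_i}_v)$. The weights are positive, and those of the archimedean places add up to $1$. At an archimedean place $\max_a\abs{y_a}_v=t$, and at a finite place $\max_a\abs{y_a}_v\le1$. So the height is at least $\log t$. Equality holds if and only if all the $x_i$ are algebraic integers of house at most $t$. We conclude by Theorem~\ref{T:main}.
\end{proof}

The elements of $D_t$ of a given degree form a finite set, which can be listed. So Theorem~\ref{T:main} also has the following consequence.

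\begin{corollary}
Let $t>1$ be the house of an algebraic integer. For the equations which are solvable in $D_t$, the least degree of a solution is not bounded by any computable function of the equation.
\end{corollary}

\section{The Julia Robinson Number as a threshold}\label{S:threshold}

In this section we interpret all finite graphs in $D_t$ and in $R_t$ beyond their thresholds. The first lemma is the construction of R.~M.~Robinson \cite{RRobinson}, carried out over a number field. Results of this kind over number fields go back to Cantor \cite{Cantor}. We include the proof, since we need this precise form.

\begin{lemma}\label{L:chebyshev}
Let $\gamma$ be a totally real algebraic number, $F=\Q(\gamma)$, $\lambda>1$ a rational number, and $A\ge1$ an integer. There is a monic $P\in\cO_F[X]$ of degree $n\ge1$, with $P\equiv X^n\bmod A$, such that for every $\sigma\colon F\to\R$ and every $y\in[-A,A]$, all the roots of $\sigma P-y$ lie in $I_\sigma=[\sigma\gamma-2\lambda,\sigma\gamma+2\lambda]$.
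\end{lemma}

\begin{proof}
Set $U_0=1$. For $n\ge1$, let $U_n\in F[X]$ be the monic polynomial of degree $n$ with $U_n(\gamma+v+\lambda^2/v)=v^n+\lambda^{2n}/v^n$. On $I_\sigma$ we have $\abs{\sigma U_n}\le2\lambda^n$, and for $n\ge1$ the values $\pm2\lambda^n$ are taken alternately at $n+1$ points.

The equation $X=\gamma+v+\lambda^2/v$ has a formal solution $v=X(1+g)$ with $g\in X^{-1}F[[X^{-1}]]$. For $1\le k\le n$, the coefficient of $X^{n-k}$ in $U_n$ is the coefficient of $X^{-k}$ in $(1+g)^n$. For fixed $k$, this is a polynomial in $n$ over $F$ without constant term.

Let $\rho>0$ be such that every element of $F$ is congruent modulo $A\cO_F$ to an element of house at most $\rho$. Choose $k_0$ with $2\rho\sum_{k>k_0}\lambda^{-k}<1$. Then choose $n>k_0$ with $\lambda^n\ge A$, so divisible that the coefficients of $X^{n-1},\dots,X^{n-k_0}$ in $U_n$ lie in $A\cO_F$. We can pick successively $\delta_{k_0+1},\dots,\delta_n\in F$, of house at most $\rho$, such that all non-leading coefficients of
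\[
P=U_n+\sum_{k=k_0+1}^n\delta_kU_{n-k}
\]
lie in $A\cO_F$. On $I_\sigma$ we have $\abs{\sigma P-y-\sigma U_n}<2\lambda^n$. So $\sigma P-y$ changes sign $n$ times on $I_\sigma$.
\end{proof}

\begin{lemma}\label{L:primes}
Let $S$ be a finite set of prime numbers. There are $a,a'\in\ztr$, with all conjugates in $[1,9]$, such that a maximal ideal of $\Zb$ contains both $a$ and $a'$ if and only if it lies over a prime of $S$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{L:chebyshev} with $\gamma=5$ and $\lambda=2$. Let $A$ be the product of the primes of $S$, and let $a$ be a root of the corresponding polynomial. Then $A$ divides a power of $a$. Let $S'$ be the set of the primes outside $S$ dividing the norm of $a$. Let $P'$ be the polynomial corresponding to the product $A'$ of the primes of $S\cup S'$, and let $a'$ be a root of $P'-A$. A power of $a'$ is congruent to $A$ modulo $A'$. So $a'$ lies in every maximal ideal over $S$ and in no maximal ideal over $S'$.
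\end{proof}

\begin{lemma}\label{L:bezout}
Let $a,a',b\in\ztr$ have house at most $9$, and assume that all conjugates of $a$ are at least $1$. If no maximal ideal of $\Zb$ contains $a$, $a'$ and $b$, then there are $u,u',v\in\ztr$, of house at most $1000$, with $au+a'u'+bv=1$.
\end{lemma}

\begin{proof}
There is such a relation, without the bounds, in the ring of integers of $\Q(a,a',b)$. Apply Lemma~\ref{L:chebyshev} with $\gamma=v/a$, $\lambda=2$ and $A=1$. A root $s$ of the resulting polynomial lies in $\ztr$ and satisfies $\house(v/a-s)\le4$. Replacing $v$ by $v-as$ and $u$ by $u+bs$, we get $\house(v)\le36$. In the same way we get $\house(u')\le36$. Then $u=(1-a'u'-bv)/a$ has house at most $649$.
\end{proof}

We denote by $\mathcal{C}$ the set of the numbers $\xi+\xi^{-1}$, where $\xi$ is a root of unity.

\begin{lemma}\label{L:graphs}
Let $Y$ be a subset of $\Zb$ containing $\ztr\cap D_{1000}$. If $\mathcal{C}$ is definable without parameters in $Y$, then the first order theory of $Y$ is undecidable.
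\end{lemma}

\begin{proof}
Let $\Delta(b;a,a')$ be the formula $\neg\exists u,u',v\,(au+a'u'+bv=1)$. Suppose that $a,a'$ are attached to a set $S$ by Lemma~\ref{L:primes}, and that $b\in\ztr$ has house at most $9$. By Lemma~\ref{L:bezout}, $\Delta(b;a,a')$ holds in $Y$ if and only if $b$ lies in a maximal ideal over a prime of $S$.

Let $\Pi(x,y,z)$ be the equation $x^2+y^2+z^2-xyz=4$. If $x=\xi+\xi^{-1}$ and $y=\xi'+\xi'^{-1}$, its solutions are the numbers $z=\omega+\omega^{-1}$ with $\omega=\xi\xi'$ or $\omega=\xi/\xi'$. We consider three formulas with parameters $a,a',e,e'$:
\begin{align*}
\mathrm{Vert}(x)&:\quad x\in\mathcal{C}\ \wedge\ x\ne2\ \wedge\ \Delta(2-x;a,a'),\\
\mathrm{Eq}(x,y)&:\quad\exists z\,\bigl(\Pi(x,y,z)\wedge\Delta(2-z;a,a')\bigr),\\
\mathrm{Adj}(x,y)&:\quad\exists z\,\bigl(\Pi(x,y,z)\wedge\Delta(5-2z;e,e')\bigr).
\end{align*}
When $\mathrm{Eq}$ is an equivalence relation on $\mathrm{Vert}$, we join two classes if they have representatives satisfying $\mathrm{Adj}$. We show that every finite graph arises in this way.

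Take a graph with vertices $1,\dots,n$. Choose distinct odd primes $\ell_1,\dots,\ell_n$ such that the largest is less than the square of the smallest. By Bang's theorem \cite{Bang}, every integer larger than $6$ is the order of $2$ modulo some prime. So for every edge $\{i,j\}$ there is a prime $p_{ij}$ modulo which $2$ has order $\ell_i\ell_j$. It is larger than all the $\ell_k$. Let $a,a'$ be attached to $\{\ell_1,\dots,\ell_n\}$, and let $e,e'$ be attached to the set of the $p_{ij}$.

For a root of unity $\omega$, the number $2-\omega-\omega^{-1}=(1-\omega)(1-\omega^{-1})$ lies in a maximal ideal over a prime $\ell$ if and only if the order of $\omega$ is a power of $\ell$, possibly $1$. Hence $\mathrm{Vert}$ defines the disjoint union of the sets
\[
V_i=\{\xi+\xi^{-1}\mid\text{$\xi$ has order $\ell_i^m$ for some $m\ge1$}\},
\]
and $\mathrm{Eq}$ is the equivalence relation whose classes are the $V_i$.

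Let $\omega$ have order prime to $p_{ij}$. Reduction modulo a maximal ideal over $p_{ij}$ preserves this order, and every root of unity of that order in the residue field is the reduction of a conjugate of $\omega$. So $5-2(\omega+\omega^{-1})=(2-\omega)(2-\omega^{-1})$ lies in some maximal ideal over $p_{ij}$ if and only if $\omega$ has order $\ell_i\ell_j$. It follows that $V_i$ and $V_j$ are joined if and only if $\{i,j\}$ is an edge.

Suppose that the theory of $Y$ is decidable. Then we can decide whether a sentence about graphs holds in every graph defined by the three formulas, as the parameters vary in $Y$. The set of these sentences contains all the sentences true in every graph, and it contains no sentence false in some finite graph. By Lavrov's theorem \cite{Lavrov} (see also \cite{ELTT}), no set with these two properties is recursive; a contradiction.
\end{proof}

\begin{theorem}\label{T:threshold}
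Let $t\ge1$ be a real number. Then the following statements hold.
\begin{enumerate}
\item The first order theory of $D_t$ is decidable if and only if $t=1$.
\item The first order theory of $R_t$ is decidable if and only if $t\le4$.
\end{enumerate}
\end{theorem}

\begin{proof}
The positive statements follow from known results. Zilber \cite{Zilber} gave a complete set of axioms for the field $\C$ with a predicate for the roots of unity; see also van den Dries and G\"unayd\i n \cite{DG}. These axioms are recursive, because Mann's theorem \cite{Mann} on linear relations between roots of unity is effective. So this structure is decidable. By Kronecker's theorems, $D_1$ consists of $0$ and the roots of unity, $R_4=(2+\mathcal{C})\setminus\{0,4\}$, and $R_t$ is finite and Galois stable for $t<4$. All these sets are definable without parameters in that structure.

Let $t>1$. Choose $m$ with $t^m\ge1000$, and set $Y=D_{t^m}=\{x^m\mid x\in D_t\}$. Replacing each variable $x$ by $x^m$ reduces the theory of $Y$ to the theory of $D_t$. If $\xi Y\subseteq Y$, then all the powers of $\xi$ lie in $Y$, so $\house(\xi)\le1$. Hence a non-zero $\xi\in Y$ is a root of unity if and only if $\forall y\,\exists y'\,(y'=\xi y)$. It follows that $\mathcal{C}$ is definable in $Y$, through the equation $\xi^2-x\xi+1=0$. By Lemma~\ref{L:graphs}, (1) holds.

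Let $t>4$. Choose rational numbers $\gamma$ and $\lambda>1$ with $[\gamma-2\lambda,\gamma+2\lambda]\subset\,]0,t[$. Let $P\in\Z[X]$ be given by Lemma~\ref{L:chebyshev} with $A=1000$, and set $Y=P(R_t)\subseteq\ztr$. Replacing each variable $x$ by $P(x)$ reduces the theory of $Y$ to the theory of $R_t$. If $y\in\ztr\cap D_{1000}$, every root of $P-y$ lies in $R_t$, so $y\in Y$. Finally, by Kronecker's theorem, $\mathcal{C}$ is defined in $Y$ by the formula $\exists y\,(x^2+y^2=4)$. By Lemma~\ref{L:graphs}, (2) holds.
\end{proof}

\end{document}
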